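# Overfitting of the Deterministic Component in Vector Autoregressions with Many Stochastic Trends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector autoregressions (VARs) for persistent data are usually estimated in levels, conditional on the initial observations. Sims observed that the fitted model, iterated from these observations without shocks, often reproduces much of the later sample, and he argued that this gets worse in larger systems. We prove that it does and determine the size of the effect. For $N$ Gaussian random walks observed over $T$ periods, with $N\to\infty$ and $N/T\le\gamma<1/2$, the least-squares deterministic component is asymptotically a two-sided moving average of the data. Its weights at date $t$ are Gaussian with variance $2t(T-N)/N$. The true deterministic component is constant, yet the share of the variation left to the shocks is asymptotically only $4(2-\sqrt2)\pi^{-1/2}(1/N-1/T)^{1/2}$. In a cointegrated VAR of fixed size without drift, the large-sample law of the share of an integrated series depends only on the number of common trends. It vanishes at the same square-root rate as that number grows.

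**JEL-Classification.** C11, C32, C55

## 1 Introduction

Macroeconomists use VARs to divide an observed history into two parts. The deterministic component is the path that the fitted model predicts from the first observations. The remainder is attributed to shocks, and a historical decomposition distributes it among them. Any movement absorbed by the deterministic component is therefore unavailable to every identification scheme.

Sims (1996, 2000) pointed out that under least squares, or a flat prior, the deterministic component absorbs implausibly much, and he argued that the problem grows with the system. This concern is a standard motivation for the sum-of-coefficients and initial-observation priors (Sims and Zha, 1998) and for the priors of Giannone, Lenza and Primiceri (2019). The evidence consists of examples, simulations and a counting argument: with $n$ variables and $p$ lags, the deterministic path can imitate a polynomial of order about $np$. The count shows that the model *can* follow the sample. It does not show that least squares, which minimizes one-step errors, makes it do so. To our knowledge, it has not been proved that the explained share tends to one, and neither its rate nor the shape of the fitted path has been determined.

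We study these questions first for $N$ random walks,
$$y_t=y_{t-1}+\varepsilon_t,\qquad t=1,\dots,T,$$
to which a VAR with intercept is fitted. Every movement of the estimated deterministic component is then spurious. We obtain three results.

First, the estimated deterministic component is asymptotically a Gaussian kernel smoother of the data, with bandwidth $\{2t(T-N)/N\}^{1/2}$ at date $t$. What looks like a forecast made at date zero is an average of the observations before and after $t$.

Second, the share of the variation left to the shocks vanishes at the rate $N^{-1/2}$, with an explicit constant. This holds whether $T$ is proportional to $N$ or arbitrarily larger. A longer sample does not remove the effect.

Third, the conclusion extends to cointegrated VARs with several lags and non-Gaussian errors, in the limit where the sample size grows first. The relevant size of the system is then the number of common trends rather than $np$.

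Section 2 describes the setting and related work, Section 3 states the results, and Section 4 concludes. All proofs are in the appendices.

## 2 A VAR with many stochastic trends

A prime denotes transposition without conjugation and an asterisk the conjugate transpose. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|a\|_\Sigma^2=a'\Sigma^{-1}a$. The standard normal distribution function is $\Phi$, and $\Rightarrow$ denotes weak convergence.

### 2.1 The deterministic component

Let $\hat c,\hat A_1,\dots,\hat A_p$ be the least-squares estimates in
$$y_t=c+A_1y_{t-1}+\dots+A_py_{t-p}+\varepsilon_t,\qquad t=1,\dots,T.\tag{1}$$
The estimated deterministic component is defined by $\tau_t=y_t$ for $t\le0$ and
$$\tau_t=\hat c+\hat A_1\tau_{t-1}+\dots+\hat A_p\tau_{t-p},\qquad t\ge1.$$
In a historical decomposition, the contributions of all shocks add up to $y_t-\tau_t$. For a series $v'y_t$, the share of the variation left to the shocks is
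$$S(v)=\frac{\sum_{t=1}^T\{v'(y_t-\tau_t)\}^2}{\sum_{t=1}^T\{v'(y_t-\bar y)\}^2},\qquad \bar y=\frac1T\sum_{t=1}^Ty_t .$$

### 2.2 Relation to existing results

**Initial conditions in VARs.** The closest work is that of Sims (1996, 2000) and Giannone, Lenza and Primiceri (2019), who document the phenomenon and discuss priors that counter it. Jarociński and Marcet (2011) relate the treatment of initial conditions to small-sample bias. Bergholt et al. (2024) show that imprecise estimates of the deterministic component make historical decompositions unreliable. Abadir, Hadri and Tzavalis (1999) show that coefficient bias in nonstationary VARs increases with the dimension. The path $\tau_t$ involves powers of the estimated matrix up to order $T$, so its behavior does not follow from the bias.

**Spurious fit.** Phillips (1998) shows that the $R^2$ from regressing a stochastic trend on a growing set of trend functions tends to one. Onatski and Wang (2021) show that a few principal components explain most of the variation of a panel of unrelated random walks. In both cases the fitted path is a projection of the data. Here it is the orbit of an estimated, possibly explosive, difference equation, and $S(v)$ is not even bounded a priori.

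**Large random matrices.** Onatski and Wang (2018) and Bykhovskaya and Gorin (2022) study the canonical correlations of large unit-root VARs. We need the resolvent of the non-symmetric coefficient matrix instead. LeJeune et al. (2024) show that a randomly compressed inverse of a bounded positive semidefinite matrix behaves like a ridge inverse. We prove a quantitative version for the unbounded, non-Hermitian matrix that arises here. We also use the familiar reduction of a rank-one perturbation to a scalar analytic function, as in Tao (2013), and recursive moment estimates in the manner of Lee and Schnelli (2018).

### 2.3 Assumptions

**Assumption 1 (Random walks).** The vector $y_t\in\mathbb R^N$ has i.i.d. $\mathcal N(0,\Sigma)$ increments $\varepsilon_t$, with $\Sigma$ positive definite and $y_0$ fixed. Model (1) is fitted with $p=1$.

No bound on $\Sigma$ or $y_0$ is needed, because $\tau_t$ is equivariant under invertible affine transformations of the data.

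**Assumption 2 (Dimensions).** $N\to\infty$, and $N/T\le\gamma$ for a fixed $\gamma<1/2$.

The restriction on $\gamma$ is used to control explosive estimated roots. We do not know whether it is necessary. The next assumption replaces the first two in Section 3.2.

**Assumption 3 (Cointegrated VAR).** The vector $y_t\in\mathbb R^n$ follows (1) with fixed initial values, and:

(i) the errors are i.i.d. with mean zero, finite fourth moments and positive definite covariance;

(ii) the companion matrix has the eigenvalue one with algebraic and geometric multiplicity $N\ge1$, and its other eigenvalues have modulus below one;

(iii) $c$ lies in the range of $I-A_1-\dots-A_p$.

Part (ii) makes the system $I(1)$ with $N$ common trends, and part (iii) excludes drift. Redundant lags are allowed.

## 3 Asymptotic theory for the deterministic component

### 3.1 Random walks

Put $\sigma_t^2=2t(T-N)/N$ and
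$$\tilde\tau_t=y_0+\sum_{j=1}^T\Phi\Big(\frac{t-j}{\sigma_t}\Big)(y_j-y_{j-1}).$$
Summation by parts shows that $\tilde\tau_t$ is a weighted average of $y_0,\dots,y_T$. The weights are those of a discretized normal distribution around $t$, and the mass outside the sample goes to the two endpoints.

**Theorem 3.1 (The deterministic component is a smoother).** Under Assumptions 1 and 2,
$$\frac1N\sum_{t=1}^T\|\tau_t-\tilde\tau_t\|_\Sigma^2=o_p(T^2N^{-1/2}).\tag{2}$$
For all deterministic $v=v_N$ with $v'\Sigma v=1$,
$$\sum_{t=1}^T\{v'(\tau_t-\tilde\tau_t)\}^2=o_p(T^2N^{-1/2}).\tag{3}$$

The proof is in Appendix B.2. The errors in (2) and (3) are of smaller order than the distance between the smoother and the data. The theorem therefore also describes the part attributed to shocks: in the same mean-square sense,
$$y_t-\tau_t\approx\sum_{j=1}^T\Big\{1(j\le t)-\Phi\Big(\frac{t-j}{\sigma_t}\Big)\Big\}\varepsilon_j .$$
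Half of a permanent innovation is classified as deterministic on the date it occurs. About 84% is classified in this way one bandwidth later, and about 16% one bandwidth before it occurs.

Let $W_1$ be a standard Brownian motion, and set
$$\mathcal V=\int_0^1\Big(W_1-\int_0^1W_1\Big)^2,\qquad c_0=\frac{2(2-\sqrt2)}{3\sqrt\pi}.$$

**Theorem 3.2 (Share left to the shocks).** Under Assumptions 1 and 2,
$$\frac{\sum_{t}\|y_t-\tau_t\|_\Sigma^2}{\sum_{t}\|y_t-\bar y\|_\Sigma^2}=\{6c_0+o_p(1)\}\sqrt{\frac1N-\frac1T}.\tag{4}$$
For $v$ as in Theorem 3.1,
$$\frac1{T^2}\sum_{t=1}^T\{v'(y_t-\tau_t)\}^2=\{c_0+o_p(1)\}\sqrt{\frac1N-\frac1T},\tag{5}$$
and hence $(1/N-1/T)^{-1/2}S(v)\Rightarrow c_0/\mathcal V$.

The proof is in Appendix B.2. The deterministic component thus explains a share tending to one of every given series. The constant in (4) is about $1.32$. For $N=100$ and $T=240$ the leading term is $0.10$, and it rises only to $0.13$ as $T\to\infty$.

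### 3.2 Lags and cointegration

Let $W$ be an $N$-dimensional standard Brownian motion and $\widetilde W=(1,W')'$. Define
$$(a,B)=\int_0^1dW\,\widetilde W'\Big(\int_0^1\widetilde W\widetilde W'\Big)^{-1},\qquad \phi(u)=\int_0^ue^{rB}a\,dr,\qquad S_N=\frac1{\mathcal V}\int_0^1(W_1-\phi_1)^2 .$$

**Theorem 3.3 (Only the common trends matter).** Let Assumption 3 hold, and let $T\to\infty$ with the model and $v\ne0$ fixed. If $v$ is a cointegrating vector, then $S(v)\to1$ in probability. Otherwise $S(v)\Rightarrow S_N$. Moreover, $\sqrt N\,S_N\Rightarrow c_0/\mathcal V$ as $N\to\infty$.

The proof is in Appendix C. The limits for fixed $N$ rest on standard unit-root theory, and the last statement uses Theorem 3.2. Lags and stationary variables may matter in short samples, but they leave the limit law unchanged. The spurious fit grows with the number of independent stochastic trends.

## 4 Conclusion

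A least-squares VAR with many stochastic trends reports a smoothed copy of the sample as its deterministic component. The share of the variation left to the shocks is of order $N^{-1/2}$, however long the sample. This proves Sims's claim for driftless integrated systems. It also shows that a close fit of the deterministic path is not, by itself, evidence that history was predictable.

Our results leave some cases open. They concern the point estimate, not posterior draws, and they exclude drift. The joint limit in $N$ and $T$ is proved only for Gaussian random walks with one fitted lag. We have not assessed the accuracy of the leading terms for small $N$, nor how tight a prior must be to remove the effect.

## Appendix A. Notation and definitions

Assumptions 1 and 2 hold in Appendices A and B, and $N$ is large. By equivariance we take $y_0=0$ and $\Sigma=I$.

**1. Orders.** Put $\ell=T/N>2$, $\mu_0=\ell-1$ and $\nu=(\log N/N)^{1/2}$. For $\zeta\in\mathbb C$ with $|\zeta|\ge1$, put
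$$s=\zeta-1,\qquad \eta=|\zeta|-1+\ell|s|^2 .$$
The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $N$, $T$ or $\zeta$. We write $Y\prec a$, or $Y=O_\prec(a)$, if for each fixed $k$ and large $N$ we have $\|Y\|_{L^m}\le C_ka$ for all $1\le m\le k\log N$. By Hölder's inequality such bounds can be multiplied.

**2. Matrices.** Let $\Xi$ be the $T\times N$ matrix with rows $\varepsilon_t'$. Let $\mathcal W$ be its complex column space and $\Pi$ the orthogonal projector onto it. Let $\iota$ be the vector of ones, $e$ the last unit vector, and $U_{tj}=1(j\ge t)$. Then $Ue=\iota$, $U+U'=I+\iota\iota'$, and $X=U\Xi$ has rows $(y_T-y_{t-1})'$. Define
$$H=sU'U+U,\qquad G=\Xi(\Xi'H\Xi)^{-1}\Xi',\qquad P=I-GH,\qquad Q=HP.$$
For $f=(f_1,\dots,f_T)'$ and $f_+=(f_2,\dots,f_{T+1})'$, expanding the square gives
$$2\operatorname{Re}\bar\zeta\big(\zeta\|f\|^2-f_+^*f\big)=\|\bar\zeta f-f_+\|^2+(|\zeta|^2-1)\|f\|^2+|f_1|^2-|f_{T+1}|^2.\tag{A.1}$$
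With $f=Uw$ and $f_{T+1}=0$, this yields
$$2\operatorname{Re}(\bar\zeta w^*Hw)\ge\|\bar\zeta f-f_+\|^2+|\iota'w|^2.\tag{A.2}$$
The right side is positive for $w\neq0$, so $G$ exists for $|\zeta|\ge1$. It depends on $\Xi$ only through $\mathcal W$, and it does so smoothly.

**3. The transform of the deterministic component.** Let $g_t$ be the vector in the column space of $(\iota,X)$ with $\iota'g_t=1$ and $X'g_t=y_T-\tau_{t-1}$. The least-squares formula gives $\tau_t-\tau_{t-1}=\Xi'g_t$. For large $|\zeta|$ put $g=\sum_{t\ge1}\zeta^{-t}g_t$ and $D=\sum_{t\ge1}\zeta^{-t}\tau_{t-1}$. Then
$$\Xi'(sU'+I)g=\Xi'\iota,\qquad s\,\iota'g=1,\qquad D=\frac{\Xi'g}s=\frac{\Xi'\iota}s-X'g.\tag{A.3}$$
Writing $g=U(w+\beta e)$ with $w\in\mathcal W$ and solving gives
$$g=UG\iota+\Big(\frac1s-\iota'UG\iota\Big)\frac hF,\qquad h=UPe,\qquad F=\iota'h.\tag{A.4}$$
As $\zeta\to\infty$, $F$ tends to the squared distance from $\iota$ to the column space of $X$, which is positive almost surely. Thus $D$ extends to a rational function whose poles in $|\zeta|>1$ are zeros of $F$.

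**4. Deterministic counterparts.** With $\Lambda\ge1$ from Lemma B.1, let $\mathcal D=\{|\zeta|\ge1,\ |s|\le4\Lambda/\ell\}$. On $\mathcal D$ we have $\eta\lesssim1/\ell$. Define
$$\mu=\frac{T-N}{\operatorname E\operatorname{tr}G},\quad R=(H+\mu I)^{-1},\quad \mathcal C=U'UR,\quad F_0=\mu\,\mathcal C_{TT},\quad b=\iota-s\,\mathcal C\iota .$$
These exist by Lemma B.2 and are analytic in the interior of $\mathcal D$. For deterministic $u,v\in\mathbb C^T$, write
$$\begin{gathered}u_0=R'u,\quad v_0=Rv,\quad w=Gv,\quad r=v-Hw,\quad q=G'u,\quad p=P'u,\\ Z=u'(G-R)v=u_0'(\mu w-r).\end{gathered}\tag{A.5}$$
Here $w,q\in\mathcal W$ and $\Xi'r=\Xi'p=0$.

**5. Three published inequalities.** For a standard Gaussian vector $\xi$, the Hanson–Wright inequality bounds $\Pr(|\xi'A\xi-\operatorname{tr}A|>t)$ by $2\exp\{-c\min(t^2/\|A\|_F^2,t/\|A\|)\}$ (Rudelson and Vershynin, 2013). A union bound over nets of the unit sphere of $\mathbb R^N$ then gives, for deterministic $B$,
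$$\|\Xi'B\Xi\|\prec|\operatorname{tr}B|+\sqrt N\|B\|_F+N\|B\|,\qquad \|B\Xi\|\prec\|B\|_F+\sqrt N\|B\|.\tag{A.6}$$

The pseudoinverse of a $k\times m$ standard Gaussian matrix, $2\le k\le m$, has norm above $\mathrm e\,t\sqrt m/(m-k+1)$ with probability at most $t^{-(m-k+1)}$ for $t\ge1$ (Halko, Martinsson and Tropp, 2011, Proposition 10.4). For a deterministic real orthogonal projector $\mathcal P$ of rank $k$, it follows that
$$\|(\mathcal P\Xi)^\dagger\|\prec k^{-1/2}\ \text{ if }k\ge5N/4,\qquad \|(\mathcal P\Xi)^\dagger\|\prec N^{-1/2}\ \text{ if }2\le k\le N/2.\tag{A.7}$$
In particular, (A.6) also holds with $\sqrt T\,\Pi$ in place of $\Xi$. Also $\|\Xi\|\prec\sqrt T$, and $\|\Pi z\|\prec\ell^{-1/2}\|z\|$ for deterministic $z$.

Haar measure on $SO(T)$ satisfies a logarithmic Sobolev inequality with constant $O(1/T)$ in the Frobenius metric (Meckes, 2019, Theorem 5.16). By Aida and Stroock (1994), for smooth $f$ and $m\ge2$,
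$$\|f-\operatorname Ef\|_{L^m}\lesssim\sqrt{m/T}\,\|\nabla f\|_{L^m}.\tag{A.8}$$
This applies to functions of $\mathcal W$, which is distributed as a Haar rotation of a fixed subspace.

**6. Low and high frequencies.** The $j$th singular value of $U$ is $[2\sin\{(2j-1)\pi/(4T+2)\}]^{-1}\asymp T/j$. Let $L$ project orthogonally onto the span of $\iota$ and the leading $\lfloor N/5\rfloor$ left and right singular vectors. Its rank is at most $N/2$. Put $L_\perp=I-L$.

Each of the matrices $B=UL_\perp$, $U'L_\perp$ and $U'UL_\perp/\ell$ satisfies $\|B\|\lesssim\ell$, $\|B\|_F\lesssim\ell\sqrt N$ and $|\operatorname{tr}B|\lesssim T$. For the first two traces, use $U+U'=I+\iota\iota'$. Hence
$$\begin{gathered}\|B\Pi\|+\|\Pi B\|\prec\sqrt\ell,\qquad\|\Pi B\Pi\|\prec1,\qquad\|B\Xi\|\prec\ell\sqrt N,\\ \|L\Xi\|\prec\sqrt N,\qquad\|L\Pi\|\prec\ell^{-1/2}.\end{gathered}\tag{A.9}$$

## Appendix B. Proofs and auxiliary results for random walks

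Appendix B.1 excludes poles of $D$ that would grow too fast over the sample. Appendix B.2 inverts the transform. Both use the lemmas of Appendix B.3, whose proofs depend on neither.

### B.1 Control of explosive roots

Fix $\alpha$ and $\vartheta$ with $0<\alpha<1/2$, $0<\vartheta<1$ and $2\alpha(1-\gamma)\vartheta^2>1/2$. This is possible because $\gamma<1/2$.

**Theorem B.1.** With probability tending to one, $|F(\zeta)|\gtrsim\ell$ for all $\zeta$ with $|\zeta|\ge N^{\alpha/T}$ and $|s|\le3\Lambda/\ell$.

*Proof.* Take $u=U'\iota$ and $v=He$ in (A.5). Then $Z=F_0-F$ and $u_0=\mathcal C'e$. By Lemma B.4,
$$|F_0|\asymp\ell,\qquad\|u_0\|^2\lesssim1/\eta,\qquad\|v_0\|\lesssim\ell^{-1/2},\qquad\|u_0\|_\infty\|v_0\|_1\lesssim1.$$
It suffices to show that the analytic function $Y=Z/F_0$ has modulus at most $\vartheta$ on the region. Lemma B.3(ii) gives $Y\prec\{\log N/(T\eta)\}^{1/2}$.

Cover the region by $O(N^2)$ discs of radius $1/T$ whose centers lie in it and are $1/T$-separated. The doubled discs lie inside $\mathcal D$, and on them $T\log|\zeta|\ge\alpha\log N-2$. By subharmonicity,
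$$\Pr\Big(\sup_{\rm disc}|Y|>\vartheta\Big)\le4\vartheta^{-2k}\sup_{\text{doubled disc}}\operatorname E|Y|^{2k}.\tag{B.1}$$
If $T\eta\ge\log^3N$ throughout a doubled disc, then $Y\prec1/\log N$ there. With $k=\lceil\log N\rceil$, (B.1) is then $o(N^{-2})$.

At most $N^{1/2+o(1)}$ discs remain. On their doubles, $\log N\lesssim T\eta\lesssim\log^3N$ and $\ell|s|\lesssim N^{-1/2}\log^{3/2}N$. We work there from now on.

*The norm of $w$.* We have $h=\iota-Uw$. Setting $h_{T+1}=1$ gives $w=h_+-h$. The equation $w^*H(e-w)=0$ becomes $sF=\zeta\|h\|^2-h_+^*h$. By (A.1), $\|w-\bar sh\|^2\le1+2|\zeta sF|$. Since $F\prec\ell$, and $\|h\|\prec\sqrt{\ell\log N}$ by Lemma B.5,
$$\|w\|^2\le1+O_\prec(N^{-1/3}).\tag{B.2}$$

*A moment recursion.* Let $\Omega=wu_0'-u_0w'$. Formula (B.8) and the orthogonality relations after (A.5) give
$$-\partial_\Omega Z=(p'u_0)(w'w)+(q'w)(u_0'r),\qquad-\partial_\Omega\bar Z=(\bar p'u_0)\|w\|^2+(\bar q'w)(u_0'\bar r).$$
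For $z\in\{u_0,\bar u_0\}$, Lemma B.3(ii) and $\|RH\|\lesssim1$ give
$$\begin{aligned}p'z&=\mu u_0'z-u'(G-R)Hz=\mu u_0'z+O_\prec(\nu\ell T),\\ z'r&=\mu z'v_0-z'H(G-R)v\prec\ell\sqrt{\log N}.\end{aligned}$$
Also $\|q\|\prec\sqrt{\ell T}$, so the two terms containing $q$ are $O_\prec(\nu\ell T)$. Put
$$V_1=\frac{|\mu/F_0|^2\|u_0\|^2}{T-N},\qquad V_2=\frac{|\mu/F_0|^2|u_0'u_0|}{T-N},\qquad M_k=\operatorname E|Y|^{2k}.$$
Apply Lemma B.3(i) with $f=Y^{k-1}\bar Y^k$, then use (B.2) and Hölder's inequality. For $1\le k\le\log N$,
$$M_k\le k(V_1+V_2)M_{k-1}+CN^{-1/3}\big(M_k^{1-1/(2k)}+kM_k^{1-1/k}\big).$$
Let $V\asymp1/\log N$ be an upper bound for $V_1+V_2$. If $M_k\ge V^k$, the last term is at most $N^{-1/4}M_k$. Induction therefore gives
$$M_k\le(1-N^{-1/4})^{-k}k!\,V^k\le2k!\,V^k.$$
With $k=\lfloor\vartheta^2/V\rfloor$, which is at most $\log N$ for the choices of $V$ below, (B.1) is at most $N^{o(1)}\exp(-\vartheta^2/V)$.

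*The variance.* Lemma B.4(i) gives
$$(T-N)V_1\le(1-|x|^2)^{-1}+O(\ell),\qquad(T-N)V_2\lesssim|s|^{-1}+\ell.$$
By Lemma B.4(iii), $\log|x|\le-\{1-o(1)\}\log|\zeta|$. Hence
$$V_2\le V_1\le\frac{1+o(1)}{2\alpha(1-\gamma)\log N}.$$
If $T|s|\ge\log^2N$ on the doubled disc, then $V_2=o(1/\log N)$, and (B.1) is at most $N^{-2\alpha(1-\gamma)\vartheta^2+o(1)}$. The sum over $N^{1/2+o(1)}$ discs tends to zero. Only $N^{o(1)}$ discs are left. For these, $V_2\le V_1$ gives the bound $N^{-1/4}$, which suffices. ∎

### B.2 Proofs of the main results

**Proof of Theorem 3.1.** We work on the events of Theorem B.1 and Lemma B.1. Put
$$\rho_0=\exp(1/T),\quad\rho_1=N^{\alpha/T},\quad\rho_2=\exp(\sqrt N/T),\quad\varphi_0=\min(\pi,2\Lambda/\ell).$$
The function $D$ has no pole in $|\zeta|\ge\rho_1$, so
$$\tau_t=\frac1{2\pi i}\oint_{|\zeta|=\rho_1}\zeta^tD\,d\zeta .$$
We measure a part of this integral by the sum of its squared norms over $1\le t\le T$. We call the part negligible if this sum is $o_p(T^2\sqrt N)$.

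For an integrand $f$ on an arc $\zeta=\rho\exp(i\varphi)$, Bessel's inequality bounds the sum by $\rho^{2T+2}\int\|f\|^2d\varphi$. On a radial segment the sum is at most $T(\int|\zeta|^T\|f\|\,|d\zeta|)^2$. Pointwise moment bounds pass to these integrals by Fubini's theorem and Markov's inequality. Throughout, $|s|\ge2|\varphi|/\pi$.

*High frequencies.* By Lemma B.1, the arc $|\varphi|>\varphi_0$ contributes $O(N^{2\alpha}T\ell)=O(T^2N^{2\alpha-1})$, which is negligible.

On the arc $|\varphi|\le\varphi_0$, (A.3) and (A.4) give $D=D_0+D_1+D_2$, where
$$D_0=\frac{\Xi'b}s,\qquad D_1=-X'U(G-R)\iota+\{\iota'U(G-R)\iota\}\frac{X'h}F,\qquad D_2=-\frac{b_T}s\frac{X'h}F.$$
The deformations below stay in $|s|\le3\Lambda/\ell$. Where $F$ appears, $|F|\gtrsim\ell$, and Lemma B.5 gives $\|X'h\|^2/\ell^2\prec N\log N/\eta$.

*The term $D_1$.* Lemmas B.2–B.4 give $|\iota'U(G-R)\iota|^2\prec\nu^2\ell/\eta$. With Lemma B.5 and $\eta\ge1/T$, we find that $\|D_1\|^2$ is bounded by a variable that is $O_\prec(T\ell\log^2N/\eta)$. Since $\eta\gtrsim T^{-1}+\ell\varphi^2$, we have $\int d\varphi/\eta\lesssim\sqrt N$. The contribution is $O_p(T^2N^{2\alpha-1/2}\log^2N)$. It is negligible because $\alpha<1/2$.

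*The term $D_2$.* Move its arc out to radius $\rho_2$. By Lemma B.4, for $|\zeta|\le\rho_2$,
$$|\zeta^Tb_T|\lesssim|\zeta x|^T\lesssim\begin{cases}1,&\ell|s|\le c_1,\\ \exp(-cN),&\ell|s|\ge c_1.\end{cases}$$
The two radial segments have $\ell|s|\ge1$ and contribute $O_p(T^2\exp(-cN))$. On the new arc, $1/\eta\le T/\sqrt N$ and $\int|s|^{-2}d\varphi\lesssim T/\sqrt N$. The arc contributes $O_p(T^2\log N)$, which is negligible.

*The term $D_0$.* Move its arc in to radius $\rho_0$. Since $|b_j|\lesssim1$, the radial segments contribute $O_p(T^2N^{2\alpha-1}\log^2N)$, which is negligible.

We compare the remaining integral with
$$\tau_t^\sharp=\sum_{j=1}^T\Phi\Big(\frac{t-j}{\sigma_j}\Big)\varepsilon_j,\qquad t\in\mathbb Z.$$
For a standard normal $\xi$ and $|\zeta|=\rho_0$, summing a geometric series gives
$$\sum_{t\in\mathbb Z}\zeta^{-t}\tau_{t-1}^\sharp=\frac{\Xi'b^\sharp}s,\qquad b_j^\sharp=\zeta^{-j}\operatorname E\zeta^{-\lceil\sigma_j\xi\rceil}=\zeta^{-j}\exp\{j\mu_0(\log\zeta)^2\}+O(|s|),$$
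and $|b_j^\sharp|\lesssim1$. Set $b=0$ for $|\varphi|>\varphi_0$. Since $\operatorname E\|\Xi'z\|^2=N\|z\|^2$, the difference from $\tau^\sharp$ is negligible once
$$\int_{-\pi}^\pi\frac{\|b-b^\sharp\|^2}{|s|^2}\,d\varphi=o(T^2N^{-1/2}).\tag{B.3}$$
The range $|\varphi|>\sqrt N\log N/T$ contributes $O(T^2N^{-1/2}/\log N)$. On the other range, Lemma B.4(i) and (iii) give
$$\frac{|b_j-b_j^\sharp|}{|s|}\lesssim\ell+T\ell|s|\big(\sqrt{\ell|s|}+N^{-1/2}\big)\lesssim\ell N^{1/4}\log^2N.$$
This range contributes $O(T^2N^{-1}\log^5N)$, which proves (B.3).

*Changing the bandwidth.* We have $\sigma_T\asymp T/\sqrt N$. It remains to show that
$$\sum_{t,j=1}^T\Big\{\Phi\Big(\frac{t-j}{\sigma_t}\Big)-\Phi\Big(\frac{t-j}{\sigma_j}\Big)\Big\}^2=o(T\sigma_T).$$
Each term is at most $\exp\{-(t-j)^2/\sigma_T^2\}$. For fixed $K\ge1$, the terms with $|t-j|>K\sigma_T$ or $t<T/K$ sum to $O(T\sigma_T/K)$. The other $O(KT\sigma_T)$ terms tend to zero uniformly, because $\sigma_j/\sigma_t\to1$. Letting $K\to\infty$ proves (2).

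Finally, let $\mathcal R$ have rows $(\tau_t-\tilde\tau_t)'$. Its law is invariant under right multiplication by orthogonal matrices. For a unit vector $v$, therefore, $\operatorname E(\|\mathcal Rv\|^2\mid\|\mathcal R\|_F)=\|\mathcal R\|_F^2/N$. The conditional Markov inequality and (2) give (3). ∎

**Proof of Theorem 3.2.** The matrix with rows $(y_t-\tilde\tau_t)'$ is $A\Xi$, where $A_{tj}=1(j\le t)-\Phi((t-j)/\sigma_t)$. The truncation used above and a Riemann sum give
$$\|A\|_F^2\sim\sum_{t=1}^T\sigma_t\int_{\mathbb R}\{1(z\ge0)-\Phi(z)\}^2dz=\frac{\sqrt2-1}{\sqrt\pi}\sum_{t=1}^T\sigma_t\sim c_0T^2\sqrt{\frac1N-\frac1T}.$$
The absolute row and column sums of $A$ are $O(\sigma_T)$, so $\|A\|\lesssim\sigma_T$. For a unit vector $v$, the variable $\|A\Xi v\|^2/\|A\|_F^2$ has mean one and variance at most $2\|A\|^2/\|A\|_F^2\to0$. The same holds for its average over the coordinate vectors.

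Theorem 3.1 and the triangle inequality now give (5) and the numerator of (4). For the denominators, $T^{-2}\sum_t\{v'(y_t-\bar y)\}^2\Rightarrow\mathcal V$. This variable has mean tending to $1/6$ and bounded variance, and it is independent across coordinates. Its average over the coordinates therefore tends to $1/6$ in probability. ∎

### B.3 Auxiliary lemmas

**Lemma B.1 (High frequencies).** There is a constant $\Lambda\ge1$ such that, with probability tending to one, $\|D\|\lesssim\sqrt T/|s|$ whenever $|\zeta|>1$ and $|s|\ge\Lambda/\ell$.

*Proof.* We first find a random variable $K\prec1$ such that every $g=Uw+\beta\iota$ with $w\in\mathcal W$ satisfies
$$\|w\|+\|\Pi g\|+|\iota'w+\beta|\le K\ell^{-1/2}\|g\|.\tag{B.4}$$
By interlacing, $(I-\iota\iota'/T)U$ has $\lceil5N/4\rceil$ singular values $\gtrsim\ell$. Let $\mathcal P$ project onto the corresponding right singular vectors. Then $\|g\|\gtrsim\ell\|\mathcal Pw\|$ and $\|w\|\le\|\Xi\|\|(\mathcal P\Xi)^\dagger\|\|\mathcal Pw\|$. So (A.7) bounds the first term.

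For the second term, use $\Pi g=\Pi Lg+\Pi L_\perp U\Pi w$ and (A.9).

The number $\iota'w+\beta$ is the first entry of $g$. It differs from the average of the first $k=\lceil\ell\rceil$ entries by $z'w$, where $z_j=(1-j/k)_+$. The average is at most $\ell^{-1/2}\|g\|$ in modulus, and $\|\Pi z\|\prec1$. This proves (B.4).

With probability tending to one, $K\le C$ and $\|\Xi\|\le C\sqrt T$ for a constant $C\ge1$. Take $\Lambda=2C^2$. Where $F\ne0$, (A.3) implies
$$s\|g\|^2+w^*\Pi g=\overline{\iota'w+\beta}.$$
By (B.4), $\|g\|\lesssim\ell^{-1/2}/|s|$ for $|s|\ge\Lambda/\ell$. Hence $\|\Xi'g\|\le\|\Xi\|\|\Pi g\|\lesssim\sqrt T$. The resulting bound on $D$ extends across the finitely many zeros of $F$. ∎

**Lemma B.2 (Norm bounds).** For $\zeta\in\mathcal D$,
$$\|G\|\prec1,\qquad\|GH\|+\|HG\|\prec\sqrt\ell,\qquad\|Q\|\prec\ell,\tag{B.5}$$
$$|\mu|\asymp\operatorname{Re}(\bar\zeta\mu)\asymp\ell,\qquad\|R\|\lesssim1/\ell,\qquad\|RH\|\lesssim1,\qquad\|R\iota\|\lesssim\ell^{-1/2}.\tag{B.6}$$
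In the notation (A.5),
$$\sqrt\ell\|w\|+\|r\|\prec\ell\|v_0\|,\qquad\sqrt\ell\|q\|+\|p\|\prec\ell\|u_0\|.\tag{B.7}$$

*Proof. Coercivity.* Let $\mathsf S$ be the cyclic shift. Let $\mathcal P$ project onto its eigenvectors whose eigenvalues are at angular distance at least $\pi/6$ from both $\zeta$ and $\bar\zeta$. This projector is real and has rank at least $2T/3-2\ge5N/4$. On its range, $\bar\zeta I-\mathsf S$ has singular values at least $1/2$.

For $f=Uw$ as in (A.2), we have $\mathsf Sf=f_++f_1e$, $w=f-f_+$ and $f_1=\iota'w$. Therefore
$$\|\mathcal Pw\|\le2\|\mathcal Pf\|+|f_1|\le4\|\bar\zeta f-f_+\|+5|\iota'w|.$$
By (A.2) and (A.7), there is $K\prec1$ with $\operatorname{Re}(\bar\zeta w^*Hw)\ge\|w\|^2/K$ on $\mathcal W$. For $w=Gv$ we have $w^*Hw=w^*v$, so $\|G\|\prec1$.

*Interpolation.* The next step is the usual comparison of a Galerkin solution with an interpolant. Put $M=\Xi(L\Xi)^\dagger L$. Then $LM=L$, $PM=0$ and $\|M\|\prec\sqrt\ell$. The matrix
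$$B=H(I-M)=HL_\perp-HL_\perp\Pi M$$
satisfies $\|B\|\prec\ell$ and $\|\Pi B\|\prec\sqrt\ell$, by (A.9) and $|s|\lesssim1/\ell$. Since $P=(I-M)-G\Pi B$, we get $\|GH\|\prec\sqrt\ell$. The same argument for $H'$ bounds $\|HG\|$. Finally $Q=B-HG\Pi B$, which proves (B.5).

*The number $\mu$.* Since $G$ has rank $N$, $|\operatorname E\operatorname{tr}G|\lesssim N$. Summing $v^*Gv=\overline{w^*Hw}$ over an orthonormal basis gives $\operatorname{Re}(\zeta\operatorname{tr}G)\ge\|G\|_F^2/K$.

The matrix $G\,\Pi HL_\perp\Pi$ is the identity on $\mathcal W\cap\ker L$, a space of dimension at least $N/2$. Hence $\|G\|_F^2\ge(N/2)\|\Pi HL_\perp\Pi\|^{-2}$. By (A.9) and Jensen's inequality, $\operatorname{Re}(\zeta\operatorname E\operatorname{tr}G)\gtrsim N$. This proves the first claim of (B.6).

Now (A.2) gives, for every $z$,
$$\operatorname{Re}\{\bar\zeta z^*(H+\mu I)z\}\ge c\ell\|z\|^2+\tfrac12|\iota'z|^2 .$$
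This bounds $R$ and $RH=I-\mu R$. For $z=R\iota$ the left side is at most $(|\zeta|^2+|\iota'z|^2)/2$, which bounds $R\iota$.

For (B.7), write $w=GHv_0+\mu G\Pi v_0$ and $r=Qv_0+\mu v_0-\mu HG\Pi v_0$, and use $\|\Pi v_0\|\prec\ell^{-1/2}\|v_0\|$. Transposition gives the bounds on $q$ and $p$. ∎

For a real skew-symmetric $\Omega$, let $\partial_\Omega$ denote differentiation along $\Xi\mapsto\exp(\epsilon\Omega)\Xi$ at $\epsilon=0$. Extend it linearly to complex skew-symmetric $\Omega$. Differentiating the definition of $G$ gives
$$\partial_\Omega G=P\Omega G-G\Omega(I-HG),\qquad\partial_\Omega Z=p'\Omega w-q'\Omega r,\qquad\partial_\Omega\bar Z=\bar p'\Omega\bar w-\bar q'\Omega\bar r.\tag{B.8}$$

**Lemma B.3 (Deterministic equivalent).** Let $\zeta\in\mathcal D$, and use the notation (A.5).

(i) There is a variable $\mathcal E\prec\ell\sqrt{\log N}\,\|u_0\|\|v_0\|$ such that, for every smooth function $f$ of $\mathcal W$,
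$$\operatorname E(Zf)=\frac\mu{T-N}\operatorname E(\mathcal Ef-\partial_\Omega f),\qquad\Omega=wu_0'-u_0w'.$$

(ii) $Z\prec\nu\ell\|u_0\|\|v_0\|$.

(iii) If $\ell|s|\le1$, then $\mu=\mu_0\{1+O(\sqrt{\ell|s|}+N^{-1/2})\}$.

*Proof.* By (B.5) and (B.8), the gradient of $\operatorname{tr}G$ is at most $\|GP\|_F+\|(I-HG)G\|_F\prec\sqrt T$. So (A.8) gives
$$\delta:=\operatorname{tr}G-\operatorname E\operatorname{tr}G\prec\sqrt{\log N}.$$

(i) Let $\Omega_j=e_ju_0'-u_0e_j'$, where the $e_j$ are the unit vectors. Since $\operatorname{tr}P=T-N$ and $r'G=0$,
$$\sum_j\partial_{\Omega_j}w_j=(T-N)u_0'w-(\operatorname{tr}G)u_0'r-w'Pu_0=\frac{T-N}\mu Z-\mathcal E,$$
where $\mathcal E=\delta u_0'r+w'Pu_0$. Lemma B.2 bounds $\mathcal E$. Rotation invariance gives $\operatorname E\,\partial_{\Omega_j}(w_jf)=0$. Summing over $j$ proves the identity.

(ii) Taking $f=1$ gives $|\operatorname EZ|\lesssim N^{-1}\ell\sqrt{\log N}\|u_0\|\|v_0\|$. The gradient of $Z$ is at most $\|p\|\|w\|+\|q\|\|r\|\prec\ell^{3/2}\|u_0\|\|v_0\|$. Now apply (A.8).

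(iii) The case $f=1$, for all $u$ and $v$, reads
$$\operatorname EG-R=\frac\mu{T-N}R\operatorname E\{\delta(I-HG)+P'G\}.$$
Multiply by $H$ on the right and take traces. Since $\operatorname E\delta=0$,
$$N-\operatorname{tr}RH=\frac\mu{T-N}\operatorname E\{\operatorname{tr}RP'GH-\delta\operatorname{tr}RHGH\}.$$
Both $RP'GH$ and $RHGH=RH-RQ$ have rank at most $N$ and norm $O_\prec(1)$. The right side is therefore $O(\sqrt{\log N})$. At $\zeta=1$, $H=U$ is triangular with unit diagonal, so $\operatorname{tr}RH=T/(1+\mu)$. This proves (iii) for $s=0$.

For $s\ne0$, use $G(\zeta)-G(1)=-sG(\zeta)U'UG(1)$. Write $U'U=\sum_j\lambda_jz_jz_j'$ with orthonormal $z_j$ and $\lambda_j\asymp T^2/j^2$. The terms $j\le k$ contribute a matrix of rank at most $k$. The others contribute a matrix with nuclear norm at most
$$|s|\,\|G(\zeta)\|\|G(1)\|\sum_{j>k}\lambda_j\|\Pi z_j\|^2\prec|s|TN/k.$$
Take the trace of $G(\zeta)-G(1)$ separately on the range of the first matrix and on its orthogonal complement. Since $\|G(\zeta)-G(1)\|\prec1$, the total is $O_\prec(k+|s|TN/k)$. Choose $k=\lceil N\sqrt{\ell|s|}\,\rceil$. ∎

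**Lemma B.4 (The matrix $\mathcal C$).** Let $\zeta\in\mathcal D$ and $|\zeta|>1$. There are numbers $x,\theta$ with
$$1-|x|\gtrsim\eta,\qquad1-|\theta|\gtrsim1/\ell,\qquad|1-x|\asymp|s|$$
for which the following hold.

(i) $|F_0|\asymp\ell$, $\ \mathcal C_{Tj}=(F_0/\mu)x^{T-j}\{1+O(|\theta|^j)\}$, and $b_j=x^j\{1+O(\ell|s|)\}$.

(ii) $\|\mathcal C\|_F^2\lesssim T/\eta$, $\ \|UR\|_F^2\lesssim N$, $\ \|\mathcal C'e\|^2\lesssim1/\eta$ and $\|\mathcal Ce\|^2\lesssim\ell$. The $t$th entries of $URe$ and $RHe$ are $O(|\theta|^{T-t}/\ell)$.

(iii) There is a constant $c_1\in(0,1)$ such that $\ell|s|\le c_1$ implies
$$\log(\zeta x)=\mu_0(\log\zeta)^2\{1+O(\sqrt{\ell|s|}+N^{-1/2})\},\qquad|\zeta x|\le\exp(2\ell\log^2|\zeta|).$$

*Proof.* The vector $f=\mathcal Cv$ is the unique solution of
$$(\zeta+2\mu)f_t-(1+\mu)f_{t-1}-\mu f_{t+1}=v_t,\qquad f_0=0,\quad f_{T+1}=f_T.\tag{B.9}$$
The symbol of this equation is $\chi(z)=\zeta-z^{-1}+\mu(2-z-z^{-1})$.

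*The roots.* For $|z|=1$, (B.6) gives $\operatorname{Re}\{\bar\zeta\chi(z)\}\gtrsim|\zeta|-1+\ell|1-z|^2$. It follows that $|\zeta-\bar z|\le|\chi(z)|+|\mu||1-z|^2\lesssim|\chi(z)|$. One of $|1-z|$ and $|\zeta-\bar z|$ is at least $|s|/2$, so $|\chi(z)|\gtrsim\eta$.

The winding number of $\chi$ is zero. Hence
$$\chi(z)=\psi(1-x/z)(1-\theta z),\qquad|x|,|\theta|<1,\qquad\psi\theta=\mu,\quad\psi x=1+\mu .$$
By Jensen's formula, $\log|\psi|$ is the mean of $\log|\chi|$ on the circle. Since $\ell|1-z|^2\lesssim|\chi(z)|\lesssim\ell$, we get $|\psi|\asymp\ell$ and $|\theta|\asymp1$. The identities $\psi(x-\theta)=1$ and $\psi(1-x)(1-\theta)=s$ then give $|1-x|+|1-\theta|\lesssim1/\ell$.

Evaluating $\chi$ at $x/|x|$ gives $1-|x|\gtrsim\eta$; the case $x=0$ is trivial. Evaluating it at $\bar\theta/|\theta|$ gives $1-|\theta|\gtrsim\eta$. This is $\gtrsim1/\ell$ unless $\ell|s|$ is below a small constant. In that case $\operatorname{Re}\mu\gtrsim\ell$, and $|\theta|\le|\mu/(1+\mu)|\le1-c/\ell$. Thus $|1-\theta|\asymp1/\ell$ and $|1-x|\asymp|s|$.

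*The entries.* Put $\kappa=\theta(1-x)/(1-\theta)$, $J=\psi(1-x\theta)$ and
$$a_t=1-(x\theta)^t,\qquad\tilde a_t=\frac{1+\kappa(x\theta)^{T-t}}{1+\kappa(x\theta)^T}.$$
Then $|\kappa|\lesssim\ell|s|$, $|J|\asymp1$ and $|x\theta|^T\le\exp(-cN)$. Substitution in (B.9) verifies that
$$\mathcal C_{tj}=\begin{cases}a_j\tilde a_tx^{t-j}/J,&t\ge j,\\ a_t\tilde a_j\theta^{j-t}/J,&t\le j,\end{cases}\qquad b_t=\tilde a_tx^t .$$
In particular $F_0=\{1+o(1)\}\theta/(1-\theta)$. This gives (i).

The entries of $UR$ are $\mathcal C_{tj}-\mathcal C_{t-1,j}$. By the formula, they are $O(|s||x|^{t-1-j})$ for $t>j$ and $O(|\theta|^{j-t}/\ell)$ for $t\le j$. Also $RH=HR=s\mathcal C+UR$. Summing geometric series and using $\eta\ge\ell|s|^2$ proves (ii).

The equation $\chi(x)=0$ reads $\zeta x=1+\mu(1-x)^2$. Hence $1-x=s\{1+O(\ell|s|)\}$, and Lemma B.3(iii) gives the expansion in (iii). For $c_1$ small, its relative error is at most $1/2$. Then
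$$\log|\zeta x|\le\mu_0\big\{\operatorname{Re}\big((\log\zeta)^2\big)+\tfrac12|\log\zeta|^2\big\}\le2\ell\log^2|\zeta|.\qquad∎$$

**Lemma B.5 (Vector bounds).** For $\zeta\in\mathcal D$ with $|\zeta|>1$,
$$\|X'U(G-R)\iota\|^2+\|X'h\|^2\prec\frac{T\ell\log N}\eta,\qquad\|h\|^2\prec\ell\log N.$$

*Proof.* Let $z=(G-R)v$ with $v=\iota$ or $v=He$. In both cases $\|Rv\|\lesssim\ell^{-1/2}$. Apply Lemma B.3(ii) to each coordinate of $U'Uz$ and $Uz$. Minkowski's inequality and Lemma B.4(ii) give
$$\|U'Uz\|\prec\nu\sqrt\ell\,\|\mathcal C\|_F\lesssim\nu\sqrt{T\ell/\eta},\qquad\|Uz\|\prec\nu\sqrt\ell\,\|UR\|_F\lesssim\sqrt{\ell\log N}.$$
By (A.9) and $\eta\lesssim1/\ell$,
$$\|X'Uz\|\le\|L\Xi\|\|U'Uz\|+\|UL_\perp\Xi\|\|Uz\|\prec\sqrt{T\ell\log N/\eta}.$$
Finally, $h=\mu URe-U(G-R)He$. Its first term satisfies $\|\mu URe\|^2\lesssim\ell$ and $\|\mu X'URe\|^2=\|\mu\Xi'\mathcal Ce\|^2\prec N\ell^3\lesssim T\ell/\eta$. ∎

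## Appendix C. Lags and cointegration

**Proof of Theorem 3.3.** By Assumption 3, an invertible affine map takes the stacked vector $(y_t',\dots,y_{t-p+1}')'$ to $(f_t',z_t')'$, where
$$f_t=f_{t-1}+\xi_t,\quad f_0=0,\qquad z_t=Az_{t-1}+\upsilon_t,\qquad y_t=y_*+\Gamma_ff_t+\Gamma_zz_t.$$
Here $f_t\in\mathbb R^N$, $A$ is stable, $\xi_t$ and $\upsilon_t$ are linear in $\varepsilon_t$, and $(\Gamma_f,\Gamma_z)$ has full row rank. The block $z_t$ is omitted if it is empty.

The stacked vector has a nonsingular covariance at date $p$. So $\operatorname{Var}\xi_t$ and the stationary covariance of $z_t$ are nonsingular, and we normalize $\operatorname{Var}\xi_t=I$. Least squares commutes with these transformations.

Regress $\xi_t$ and $\upsilon_t$ on $(1,f_{t-1}',z_{t-1}')$, and call the coefficients $(a_i,B_{i1},B_{i2})$, $i=1,2$. Standard results (Park and Phillips, 1989; Sims, Stock and Watson, 1990) state that
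$$a_i,\,B_{i2}=O_p(T^{-1/2}),\qquad B_{i1}=O_p(T^{-1}),\qquad(T^{-1/2}f_{\lfloor T\cdot\rfloor},\sqrt Ta_1,TB_{11})\Rightarrow(W,a,B).$$
The deterministic component starts at $(0,z_0)$ and satisfies
$$\hat f_t=a_1+(I+B_{11})\hat f_{t-1}+B_{12}\hat z_{t-1},\qquad\hat z_t=a_2+B_{21}\hat f_{t-1}+(A+B_{22})\hat z_{t-1}.$$

Let $M=\max_{t\le T}\|\hat f_t\|$. With probability tending to one, $A+B_{22}$ contracts a fixed norm by a fixed factor $\varrho<1$. Hence, uniformly in $t\le T$,
$$\|\hat z_t\|\le O_p(1)(\varrho^t+T^{-1/2}+M/T),\qquad\sum_{t\le T}\|B_{12}\hat z_{t-1}\|\le O_p(1)(1+M/\sqrt T).$$
Since $\max_{t\le T}\|(I+B_{11})^t\|=O_p(1)$, we obtain $M\le O_p(1)(\sqrt T+M/\sqrt T)$. Thus $M=O_p(\sqrt T)$. Consequently $\sum_t\|\hat z_t\|^2=O_p(1)$ and, uniformly in $t\le T$,
$$\hat f_t=\sum_{j=0}^{t-1}(I+B_{11})^ja_1+O_p(1).$$
It follows that $T^{-1/2}(f_{\lfloor T\cdot\rfloor},\hat f_{\lfloor T\cdot\rfloor})\Rightarrow(W,\phi)$.

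The vector $v$ is cointegrating exactly when $v'\Gamma_f=0$. In that case $v'\Gamma_z\ne0$. The numerator and denominator of $S(v)$, divided by $T$, then both converge to the stationary variance of $v'\Gamma_zz_t$. If $v'\Gamma_f\ne0$, divide both by $T^2$ instead. The continuous mapping theorem and the rotation invariance of $(W,\phi)$ give $S(v)\Rightarrow S_N$.

For the last claim, apply this convergence to $N$ standard Gaussian random walks with $p=1$. For fixed $N$ it gives $\sqrt NS(e_1)\Rightarrow\sqrt NS_N$. Choose $T_N\ge3N^2$ so large that, at $T=T_N$, these two laws are within Prokhorov distance $1/N$. Along this sequence, Theorem 3.2 gives $\sqrt NS(e_1)\Rightarrow c_0/\mathcal V$. Hence $\sqrt NS_N$ has the same limit. ∎
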